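# Limit Law for the Time Structure of T-Synchronization in Coupled Logistic Maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** The lengths of the synchronous and desynchronous domains of T-synchronization are found analytically for two unidirectionally coupled, fully chaotic logistic maps at a small distance $\varepsilon$ below the threshold of complete synchronization. For almost every trajectory, the joint distribution of any fixed number of consecutive domains converges as $\varepsilon\to0$. The desynchronous lengths become independent and obey an explicit law. The synchronous lengths obey a $1/L$ law, and the logarithms of neighbouring lengths agree to leading order. It follows that the two domain spectra, even when supplemented by the graph of transitions, describe the time structure incompletely.

**Keywords:** chaos, T-synchronization, intermittency, time structure, logistic map, domain spectra.

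## 1. Introduction

Just below the threshold of complete synchronization, two chaotic oscillators move together for long periods that are interrupted by short failures [1]. An average measure of synchronism says little about how these periods are arranged in time.

Makarenko [2–4] studied this arrangement by encoding the local shape of each trajectory in a T-alphabet and cutting the record into synchronous and desynchronous domains. In [3], a numerical study of coupled logistic maps showed that the spectrum of synchronous domains misses important information. The remedy proposed there is to use both spectra together with a graph of transitions between domains. Ahn, Park and Rubchinsky [5] had also argued, on numerical evidence, for studying desynchronization episodes. These works do not derive the distributions from the dynamics.

The standard prediction for laminar phases is the $L^{-3/2}$ law of on–off intermittency [6], which rests on fluctuations of the transverse Lyapunov exponent. For the fully chaotic logistic map these fluctuations vanish at long times, and its transition is known to be exceptional [7–9]. Rigorous results on intermittency are available for driven interval diffeomorphisms [10] and for coupled piecewise linear maps [11, 12]. To our knowledge, the joint law of successive domains has not been obtained for coupled logistic maps.

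In this paper we obtain that law for the system of [3] in the fully chaotic case, as the coupling approaches the threshold. We also find the asymptotics of the coefficient of synchronism and of both spectral entropies. The result sharpens the conclusion of [3]: the enlarged description proposed there still misses a dependence that is as strong as possible on the logarithmic scale.

Two known ideas are used. The first is that real self-maps of the half-plane preserve Cauchy laws [13]. It was applied to synchronization of Boole-type maps in [14], and here it supplies an auxiliary step. The second is that rare events near a repelling periodic orbit form geometric clusters [15].

## 2. T-synchronization of two sequences

For a real sequence $s_k$, put $\Delta_-=s_k-s_{k-1}$ and $\Delta_+=s_{k+1}-s_k$. The 17 symbols of the T-alphabet [3] correspond one-to-one to the possible sign vectors of
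$$F_1=\Delta_-,\qquad F_2=\Delta_+,\qquad F_3=\Delta_++\Delta_-,\qquad F_4=\Delta_+-\Delta_-.\tag{1}$$
Given sequences $x_k$ and $y_k$, set $J_k=1$ if their symbols at time $k$ agree, and $J_k=0$ otherwise. We take zero lag and no inversion. The coefficient of synchronism $\delta^s$ is the fraction of the first $K$ samples with $J_k=1$.

We mostly use the mismatch indicator $D_k=1-J_{k+1}$, which is built from the samples $k,k+1,k+2$.

## 3. Time structure of synchronization

Maximal runs of ones in $J$ are *synchronous domains*, and maximal runs of zeros are *desynchronous domains*. Denote their lengths, in order of occurrence, by
$$\dots,\ L_{i-1},\ \bar L_i,\ L_i,\ \bar L_{i+1},\ \dots,$$
where the bar marks a desynchronous domain. Let $\rho$ be the number of desynchronous domains per sample.

The spectra $P^{\rm SD}$ and $P^{\rm\bar SD}$ are the empirical distributions of $L_i$ and $\bar L_i$. Their Shannon entropies are $E^{\rm SD}$ and $E^{\rm\bar SD}$. The transition graph records the empirical distributions of the pairs $(\bar L_i,L_i)$ and $(L_i,\bar L_{i+1})$.

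The graph defines a stationary Markov chain of alternating lengths, which we call the *surrogate*. It has exactly the same $\delta^s$, spectra, entropies and graph as the original record.

We always let $K\to\infty$ first. Statements about the quantities above apply to every limit point as $K\to\infty$, so the existence of a single limit is not assumed.

## 4. Analysis of the coupled logistic maps

The system of [3] is
$$x_{k+1}=f(x_k),\qquad y_{k+1}=f\big(y_k+\gamma(x_k-y_k)\big),\qquad f(x)=4\lambda x(1-x).$$
We take $\lambda=1$. The transverse exponent $\ln 2+\ln(1-\gamma)$ then vanishes at $\gamma=1/2$. Put
$$\gamma=\tfrac12-\varepsilon,\qquad \ell=\ln(1/\varepsilon),\qquad \omega_*=\frac{2}{13-2\sqrt{13}},$$
and define
$$w_1=\omega_*+\tfrac15,\qquad w_L=\tfrac{16}{15}\,2^{-L}\quad(L\ge2),$$
$$\beta=\sum_L w_L=\omega_*+\tfrac{11}{15},\qquad \alpha=\sum_L Lw_L=\omega_*+\tfrac95 .$$

**Theorem.** *For each small $\varepsilon>0$ and each $y_0\in[0,1]$, let $x_0$ lie outside a suitable set of Lebesgue measure zero. The following hold as $\varepsilon\to0$, uniformly in these initial points and in the limit point.*

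*(a) The frequencies of mismatches and of domains are*
$$1-\delta^s=\frac{16\alpha}{\pi^2}\,\varepsilon\ell+O(\varepsilon),\qquad \rho=\frac{16\beta}{\pi^2}\,\varepsilon\ell+O(\varepsilon).$$

*(b) For every fixed $q\ge1$, the empirical distribution of*
$$\Big(\bar L_i,\ \frac{\ln L_i}{\ell},\ \dots,\ \bar L_{i+q-1},\ \frac{\ln L_{i+q-1}}{\ell}\Big)$$
*converges weakly to the law of $(N_1,U,\dots,N_q,U)$. Here $U,N_1,\dots,N_q$ are independent, $U$ is uniform on $[0,1]$, and each $N_j$ equals $L$ with probability $w_L/\beta$.*

*(c) The entropies satisfy*
$$E^{\rm SD}=\frac{\ell}{2}+o(\ell),\qquad E^{\rm\bar SD}\to-\sum_L\frac{w_L}{\beta}\ln\frac{w_L}{\beta}\approx1.378 .$$

The same variable $U$ occupies every synchronous position in (b). Its uniformity means that, on the logarithmic scale, $P^{\rm SD}$ has the form $dL/(\ell L)$ for $1\ll L\ll1/\varepsilon$.

**Corollary.** *The pair $(\ln L_i/\ell,\ \ln L_{i+1}/\ell)$ converges to $(U,U)$ for the coupled maps. For the surrogate it converges to a pair of independent uniform variables.*

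Indeed, in the surrogate $L_i$ and $L_{i+1}$ are conditionally independent given $\bar L_{i+1}$. By (b), both scaled logarithms are asymptotically uniform given each value of $\bar L_{i+1}$.

The proof has three stages. We first find the statistics of the synchronization error (Lemmas 1–3). We then locate the mismatches caused by a small error (Lemmas 4 and 5). Finally we count domains. Constants $C$, $c_j$ and those in $O(\cdot)$ are absolute unless a subscript shows a dependence. We assume throughout that $\varepsilon\le1/20$ is sufficiently small.

### The error as a function of the initial phase

Put $c=1-\gamma$ and $p=2\varepsilon/c^2=8\varepsilon+O(\varepsilon^2)$. Write $x_0=\sin^2(\theta/2)$ with $0<\theta<\pi$, and set
$$\theta_k=2^k\theta,\qquad \xi_k=1-2x_k=\cos\theta_k,\qquad \eta_k=1-2y_k,$$
$$z_k=\xi_k-\eta_k,\qquad \zeta_k=z_k/\sin\theta_k,\qquad u_k=1/\zeta_k .$$
From $\eta_{k+1}=2(\gamma\xi_k+c\eta_k)^2-1$ we obtain
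$$z_{k+1}=2cz_k(2\xi_k-cz_k),\qquad \zeta_{k+1}=2c\zeta_k-c^2\zeta_k^2\tan\theta_k,\tag{2}$$
$$2c\,u_{k+1}=u_k+W_k,\qquad W_k=\frac{c\sin\theta_k}{(1+\gamma)\xi_k+c\eta_k}=\frac{c}{2\cot\theta_k-c\zeta_k}.\tag{3}$$
For real $\theta$ we have $|z_{k+1}|\le4c|z_k|$. We extend all these functions to complex $\theta$.

**Lemma 1.** *In the variable $t=\theta_k$,*
$$\zeta_k=\sum_{j\in\mathbb Z}\frac{m_j}{t-\pi j},\tag{4}$$
*where the sum is symmetric and $m_j\in[0,2]$ is the value of $|z_k|$ at $t=\pi j$. In particular, $u_k$ maps the upper half-plane into itself. If $2^n\operatorname{Im}\theta\ge1$ and $k\ge n$, then*
$$|u_k|\le|u_n|+8(k-n),\qquad |u_k-i/p|\le C_\varepsilon(1-\varepsilon)^{k-n}(1+|u_n|).\tag{5}$$

*Proof.* The function $\eta_k$ is an even trigonometric polynomial in $\theta$ of degree at most $2^k$, bounded by 1 on the real axis. The maximum principle gives $|\eta_k|\le e^{|\operatorname{Im}t|}$. Thus $\zeta_k$ is odd, periodic, and bounded for $|\operatorname{Im}t|\ge1$. Its residue at $\pi j$ is $1-(-1)^j\eta_k=m_j$. Liouville's theorem gives (4).

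Neither $z_0$ nor any factor $2\xi_k-cz_k$ vanishes identically, so some $m_j$ is positive. Hence $\operatorname{Im}\zeta_k<0$ in the upper half-plane.

Let $Y=\operatorname{Im}\theta_k\ge1$. Then
$$|(1+\gamma)\xi_k+c\eta_k|\ge1.45\sinh Y-0.55e^Y\ge0.07e^Y .$$
So $|W_k|\le8$, which proves the first inequality in (5).

For large $Y$ we have $\cot\theta_k=-i+O(e^{-2Y})$ and $c|\zeta_k|\le1.7$. Therefore $\operatorname{Im}W_k\ge c_0>0$. The height $Y$ doubles at each step. By (3), after $O_\varepsilon(1)$ steps we always have $\operatorname{Im}u_k\ge c_0/(4\varepsilon)$, and so $|\zeta_k|\le C\varepsilon$.

The point $u=i/p$ is fixed by (3) when $\cot\theta_k$ is replaced by $-i$. Since $|\zeta_k+ip|=p|\zeta_k|\,|u_k-i/p|$, it follows that
$$(1+2\varepsilon)|u_{k+1}-i/p|\le(1+C\varepsilon^2)|u_k-i/p|+Ce^{-2Y}.$$
Iteration gives the second inequality. ∎

Divide $(0,\pi)$ into $2^k$ equal *$k$-cells*. Let $\mathsf E$ denote integration against normalized Lebesgue measure in $\theta$. Let $\mathsf E_k$ and $\mathsf P_k$ denote conditional expectation and probability given the $k$-cell.

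For a $k$-cell with midpoint $\theta^\circ$, put $\theta^*=\theta^\circ+i2^{-k}$ and define
$$\sigma_k=\zeta_k(\theta^\circ),\qquad a_k=|\zeta_k(\theta^*)|,\qquad V_k=-\operatorname{Im}\zeta_k(\theta^*).$$
Translate $t$ so that the cell is $0<t<\pi$. Then $V_k=\sum_j m_j/(1+\pi^2(j-\frac12)^2)$. Termwise comparison in (4) gives
$$m_0+m_1\le CV_k,\qquad \big||\sigma_k|-a_k\big|\le CV_k,\qquad |\zeta_k-\sigma_k|\le C\Big(V_k+\frac{m_0}{t}+\frac{m_1}{\pi-t}\Big).\tag{6}$$
Consequently $V_k\le a_k\le C$, and $|z_k|\le Ca_k$ on the whole cell.

### Averages along a trajectory

Write $\langle X_k\rangle$ for the limit of $K^{-1}\sum_{k<K}X_k(\theta)$, identifying events with their indicators. Only countably many bounded sequences are needed. Any sequence of values of $K$ therefore has a subsequence along which all their averages converge, and we fix such a subsequence. These averages are invariant under shifts of $k$.

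Call $X_k$ *regular* if $|X_k|\le A$ and its total variation on $(0,\pi)$ is at most $A2^k$, with $A$ independent of $k$. The following sequences are regular, as are their products and fixed shifts:

- bounded functions of the $k$-cell;
- $D_k$ and the indicator of $|z_k|\le s$, which are determined by signs of trigonometric polynomials of degree $O(2^k)$;
- $g(\zeta_k)$ for $g$ of bounded variation, because $\zeta_k$ is monotone on each cell by (4).

**Lemma 2.** *For each regular $X_k$ and each $g$ of bounded variation, and for almost every $\theta$,*
$$\langle X_k\rangle=\langle\mathsf E_kX_k\rangle,\qquad \langle g(\zeta_k)\rangle=\int\frac{p\,g(x)\,dx}{\pi(p^2+x^2)},\qquad \langle V_k\rangle\le Cp.\tag{7}$$

*Proof.* In this proof, constants may depend on $\varepsilon$ and on the sequence. Suppose that $X_k$ is regular and that, for some $\kappa<1$,
$$\mathsf E|\mathsf E_{k-m}X_k|\le A\kappa^m\qquad(0\le m\le k).\tag{8}$$
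For $k<l$, approximate $X_k$ by $\mathsf E_jX_k$ with $j=\lfloor(k+l)/2\rfloor$. This gives $|\mathsf E X_kX_l|=O(2^{k-j}+\kappa^{l-j})$. Hence $\mathsf E(\sum_{k<K}X_k)^2=O(K)$. The Borel–Cantelli lemma along squares, together with boundedness, shows that the averages tend to zero almost everywhere. Applying this to $X_k-\mathsf E_kX_k$ proves the first identity.

Next extend $g$ to a bounded harmonic function in the lower half-plane, and take $X_k=g(\zeta_k)-g(-ip)$. This function is bounded and harmonic for $\operatorname{Im}\theta>0$. Put $n=k-\lfloor m/2\rfloor$ and $b=2^{-n}$.

Poisson smoothing at height $b$ changes the indicator of an interval $I$ by $O(\sqrt{b|I|})$ in $L^1$. So the means of $X_k(\theta)$ and $X_k(\theta+ib)$ over a $(k-m)$-cell differ by $O(2^{-m/4})$. As a function of $u_k$, $X_k$ is bounded, and Lipschitz near $i/p$. By (5) and $\min(1,x)\le\sqrt x$,
$$|X_k(\theta+ib)|\le A(1-\varepsilon)^{m/4}\big(1+|u_n(\theta+ib)|^{1/2}\big).$$
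Now $|u_n|^{1/2}\le\sqrt2\operatorname{Re}\sqrt{-iu_n}$. The right side is harmonic, and its mean over a period is its value at $i\infty$. That value is bounded in $n$ by (5), since $u_0(i\infty)=i$. This proves (8). The second identity follows, because $g(-ip)$ is the stated integral.

The same argument applies to $-\operatorname{Im}\zeta_k(\theta+i2^{-k})$, which is regular by (4), and shows that its average is $p$. By Harnack's inequality, $V_k$ is at most an absolute constant times this function. ∎

From now on, $\theta$ is chosen so that all the required instances of (7) hold. Put $\chi_k=V_k+a_k^2+\varepsilon a_k$.

**Lemma 3.** *For $s>0$ and $n\ge0$,*
$$\Big\langle\max_{0\le j\le n}a_{k+j}>s\Big\rangle\le Cp\,(1/s+n).\tag{9}$$
*For $\varepsilon\le s\le1$,*
$$\langle a_k1_{a_k\le s}\rangle=\frac2\pi p\ln\frac s\varepsilon+O(p),\qquad \langle a_k\rangle=\frac2\pi p\ell+O(p),\qquad \langle\chi_k\rangle=O(p).\tag{10}$$

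*Proof.* Decompose the event in (9) according to the first $j$ with $a_{k+j}>s$. Each part is a union of $(k+j)$-cells. At the point $\theta^*$ of such a cell, (5) gives $|u_{k+n}(\theta^*)|\le R$, where $R=1/s+8n$.

The function $u_{k+n}$ preserves the upper half-plane and is real on the real axis. It therefore carries harmonic measure at $\theta^*$ to the Cauchy law with complex parameter $u_{k+n}(\theta^*)$ [13]. That law gives mass $O(1/M)$ to $\{|u|>MR\}$. Normalized Lebesgue measure on the cell is at most $C$ times this harmonic measure. For a sufficiently large absolute $M$, we thus have $|u_{k+n}|\le MR$ on at least half of the cell. Hence
$$\mathsf P_k\Big(\max_{j\le n}a_{k+j}>s\Big)\le2\,\mathsf P_k\big(|u_{k+n}|\le MR\big).$$
By (7), the right side has average $\frac4\pi\arctan(pMR)$. This proves (9).

Taking $n=0$ and summing over dyadic $s$ gives $\langle a_k^{3/2}\rangle=O(p)$, and hence $\langle a_k^2\rangle=O(p)$.

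We must show that the poles in (6) contribute negligibly. Put $h_k=(m_0^{3/4}+m_1^{3/4})/2$. When a cell is halved, (2) multiplies the values of $|z|$ at the old endpoints by at most $4c$. The value at the new endpoint is $2c^2\sigma_k^2$. Therefore
$$\mathsf E_kh_{k+1}\le\tfrac12(4c)^{3/4}h_k+\tfrac12|\sigma_k|^{3/2}.$$
Since $\frac12(4c)^{3/4}<0.91$, averaging gives $\langle h_k\rangle=O(p)$.

For $s\le1$, use (6) and the integrable bound $\min(s,m/t)\le(m/t)^{3/4}$. They give
$$\mathsf E_k\min(|\zeta_k|,s)=\min(a_k,s)+O(V_k+h_k).$$
By (7), the left side has average
$$\frac2\pi\int_0^s\arctan\frac px\,dx=\frac2\pi p\ln\frac s\varepsilon+O(p).$$
Finally, $s\langle a_k>s\rangle=O(p)$ by (9), and $a_k\le C$. All of (10) follows. ∎

### Location of the mismatches

Evaluate the forms (1) on $\xi_k,\xi_{k+1},\xi_{k+2}$, and write $\xi=\xi_k$. They become
$$F_1=(\xi-1)(2\xi+1),\qquad F_2=2(\xi^2-1)(4\xi^2-1),$$
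$$F_3=F_1\cdot(4\xi^2+2\xi-1),\qquad F_4=F_1\cdot(4\xi^2+2\xi-3).$$
All roots are simple. Those in $(-1,1)$ are the cosines of
$$\pi/3,\qquad 2\pi/3,\qquad 2\pi/5,\qquad 4\pi/5,\qquad b_*=\arccos\frac{\sqrt{13}-1}{4}.$$
Let $B\subset\mathbb R$ be the set of all angles with these cosines.

Identify angles with equal cosine. Doubling then acts by $\pi/3\mapsto2\pi/3\mapsto2\pi/3$ and $2\pi/5\leftrightarrow4\pi/5$.

The orbit of $b_*$ never returns to $B$ and never meets $\frac\pi2\mathbb Z$. Otherwise, by Galois conjugation, a forward iterate of $-(1+\sqrt{13})/4$ under $\xi\mapsto2\xi^2-1$ would be a root of $\xi F_2F_3F_4$. But all these iterates exceed 1, and none of the roots does.

Let $S_k=\{D_k=0,\ D_{k+1}=1\}$ be the event that a desynchronous domain begins, and let $\bar L$ be its length.

**Lemma 4.** *If $D_k=1$, then*
$$\operatorname{dist}(\theta_k,B)\le C|z_k|.\tag{11}$$
*Moreover,*
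$$\mathsf P_k(D_k=1)=\frac\alpha\pi a_k+O(\chi_k),\qquad \mathsf P_k(S_k)=\frac\beta\pi a_k+O(\chi_k),$$
$$\mathsf P_k(S_k,\ \bar L=L)=\frac{w_L}\pi a_k+O_L(\chi_k).\tag{12}$$
*The conditional probability that $D_k,\dots,D_{k+r}$ contains two separate runs of ones is $O_r(\chi_k)$. On each cell, the set $\{D_k=1\}$ is a union of at most five intervals, up to conditional probability $O(\chi_k)$.*

*Proof.* For (11) we may assume that $|z_k|$ is small. A mismatch requires $|F_j(\xi_k)|\le C|z_k|$ for some $j$, so $\xi_k$ is within $C|z_k|$ of a root. It remains to exclude the roots $\pm1$.

Near $\xi_k=1$, both $x_k>0$ and $y_k\ge0$ are small. Up to $O((x_k+y_k)^2)$,
$$y_{k+1}-y_k=4\gamma x_k+(4c-1)y_k,$$
$$y_{k+2}-2y_{k+1}+y_k=8\gamma(1+2c)x_k+(4c-1)^2y_k .$$
Thus the slave satisfies $0<\Delta_-<\Delta_+$, as does the master. Near $\xi_k=-1$, only $F_2$ is small. The first formula, taken at time $k+1$, shows that both sequences have $\Delta_+>0$. Neither endpoint produces a mismatch, and (11) follows.

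Now fix $r$ and a cell. We may assume that $a_k$ is smaller than a constant depending on $r$, since otherwise $\chi_k\ge a_k^2$ absorbs everything. By (11), a mismatch among $D_k,\dots,D_{k+r}$ requires
$$\theta_k=b+\phi,\qquad |\phi|\le C_ra_k,$$
where $2^jb\in B$ for some $j\le r$. There are finitely many such $b$ in the range of $\theta_k$ on the cell. Their orbits avoid $\frac\pi2\mathbb Z$.

By (6) and (2), we have $\zeta_{k+j}=\sigma_k+O_r(\chi_k)$ for $j\le r+2$. Therefore
$$\xi_{k+j}=\cos2^jb-2^j\phi\,\sin2^jb+O_r(\chi_k),$$
$$\eta_{k+j}=\cos2^jb-(2^j\phi+\sigma_k)\sin2^jb+O_r(\chi_k).$$

A form that does not vanish at $b'=2^jb$ has the same sign for both sequences. Consider a form that does vanish there, and let $f_0,f_1,f_2$ be its coefficients on the three samples. Up to $O_r(\chi_k)$, its values for the master and the slave are $-G\,2^j\phi$ and $-G\,(2^j\phi+\omega\sigma_k)$, where
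$$G=\sum_{n=0}^2f_n2^n\sin2^nb',\qquad \omega=\frac1G\sum_{n=0}^2f_n\sin2^nb'.$$
Here $G\neq0$ because the roots are simple, and $\omega$ depends only on $\cos b'$. Substitution gives the following table. At $b_*$, the two sums equal $(2\sqrt{13}-13)\sin b_*$ and $-2\sin b_*$.

| $b'$ | vanishing forms | values of $\omega$ | largest value $\Omega(b')$ |
|---|---|---|---|
| $\pi/3$ | $F_2$ | $1/3$ | $1/3$ |
| $2\pi/3$ | $F_1,F_2,F_3,F_4$ | $2/3,\ 1/3,\ 0,\ 4/9$ | $2/3$ |
| $2\pi/5$, $4\pi/5$ | $F_3$ | $2/5$ | $2/5$ |
| $b_*$ | $F_4$ | $\omega_*$ | $\omega_*$ |

Put $\Omega=0$ outside $B$. Except for a set of $\phi$ of measure $O_r(\chi_k)$, we conclude that
$$D_{k+j}=1\iff0<-2^j\phi/\sigma_k<\Omega(2^jb).\tag{13}$$
If $\sigma_k=0$, the right side is read as false.

Taking $j=0$ gives five intervals of total length $\alpha|\sigma_k|$. This proves the first formula in (12) and the last assertion of the lemma, since $|\sigma_k|=a_k+O(V_k)$.

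For $b'\in B$ we have $\Omega(2b')\le2\Omega(b')$, and an orbit that leaves $B$ never returns. Hence (13) produces at most one run, and that run starts at the orbit's first visit to $B$. This proves the assertion about two runs.

For $S_k$ we therefore need $b\notin B$ and $2b\in B$. There are three cases, with $\phi$-measure given in units of $|\sigma_k|$.

1. *Entry at $b_*$.* Its two preimages contribute total measure $\omega_*$. The run has length 1.
2. *Entry at the 2-cycle.* The points $b=\pi/5$ and $b=3\pi/5$ contribute total measure $2/5$. The run lasts while successive doublings of a uniform point of $(0,2/5)$ remain below $2/5$. It has length $L\ge1$ with probability $2^{-L}$.
3. *Entry at $\pi/3$.* The points $b=\pi/6$ and $b=5\pi/6$ contribute total measure $1/3$. One step later the run is at the fixed point, with the coordinate in (13) uniform on $(0,2/3)$. It has length $L\ge2$ with probability $2^{1-L}$.

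There is no entry at $2\pi/3$, because both its preimages lie in $B$. Adding the three cases gives $w_L$, and the total measure is $\beta$. ∎

The next estimate controls mismatches separated by long gaps.

**Lemma 5.** *For $1\le j\le1/\varepsilon$ and $s>0$,*
$$\mathsf P_k\big(D_k=D_{k+j}=1,\ |z_{k+j}|\le s\big)\le Ca_k(s+2^{-j}).\tag{14}$$

*Proof.* The set $\{\operatorname{dist}(\theta_{k+j},B)\le d'\}$ has period $2^{1-j}\pi$ in $\theta_k$. Counting periods gives
$$\mathsf P_k\big(\operatorname{dist}(\theta_k,B)\le d,\ \operatorname{dist}(\theta_{k+j},B)\le d'\big)\le Cd'(d+2^{-j}).$$
By (11), we may take $d=Ca_k$ and $d'=Cs$. Let $c_1$ be a small absolute constant. If $2^ja_k\ge c_1$, this already proves (14).

Suppose that $2^ja_k<c_1$ and $D_k=1$. Then $|\sin\theta_k|$ is bounded below, by (11). Iterate $z_{k+1}=4c\xi_kz_k-2c^2z_k^2$ and use
$$\prod_{l<n}4c\,\xi_{k+l}=(2c)^n\frac{\sin\theta_{k+n}}{\sin\theta_k},\qquad (2c)^n\le e^2\quad(n\le j).$$
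This yields
$$|z_{k+n}|\le C_1a_k+C\,2^n\max_{l<n}z_{k+l}^2 .$$
For small $c_1$, induction gives $|z_{k+n}|\le2C_1a_k$ for all $n\le j$. We may now take $d'=Ca_k$. The resulting bound is $Ca_k(a_k+2^{-j})\le Ca_k2^{-j}$. ∎

### Proof of the theorem

*Part (a).* Average (12), using (7) and (10). This gives
$$1-\delta^s=\frac{2\alpha}{\pi^2}p\ell+O(p),\qquad \rho=\frac{2\beta}{\pi^2}p\ell+O(p).$$
Since $p=8\varepsilon+O(\varepsilon^2)$, part (a) follows.

*Part (b).* Let $\mathsf Q$ denote the limiting proportion of desynchronous domains with a given property. It is invariant under a shift of the domain index $i$. Domains are disjoint, so
$$\mathsf Q(L_i\ge n)\le\frac1{n\rho}.\tag{15}$$
If domain $i$ begins with the event $S_k$, define its *level* by $\nu_i=\ln(1/a_k)/\ell$.

**Step 1: the level is uniform.** Let $H_k$ be any event determined by the $k$-cell. Multiplying (12) by its indicator and averaging gives
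$$\mathsf Q(H)=\frac{\beta\,\langle a_k1_{H_k}\rangle}{\pi\rho}+O(1/\ell),\qquad \mathsf Q(H,\ \bar L_i=L)=\frac{w_L}{\beta}\,\mathsf Q(H)+O_L(1/\ell).\tag{16}$$
Take $H_k=\{a_k\le\varepsilon^x\}$ and use (10). For $0\le x\le1$,
$$\mathsf Q(\nu_i\ge x)=1-x+O(1/\ell).\tag{17}$$

**Step 2: adjacent synchronous domains are not too long.** A window of $n$ consecutive times contains at most one event $S_k$ with $L_i\ge n$. The same holds with $L_{i-1}$ in place of $L_i$. Therefore, by (9),
$$n\rho\,\mathsf Q(L_i\ge n,\ a_k>1/n)\le\Big\langle\max_{0\le j<n}a_{k+j}>1/n\Big\rangle\le Cpn .$$
Taking $n=\lceil\varepsilon^{-x}\rceil$ gives, for $x>0$,
$$\mathsf Q(L_i\ge\varepsilon^{-x},\ \nu_i<x)=O(1/\ell),\qquad \mathsf Q(L_{i-1}\ge\varepsilon^{-x},\ \nu_i<x)=O(1/\ell).\tag{18}$$

**Step 3: the preceding synchronous domain is not too short.** Suppose that $S_k$ occurs with $a_k\le s$ and $L_{i-1}=j\le1/\varepsilon-1$. Then $D_{k-j}=D_{k+1}=1$ and $|z_{k+1}|\le Cs$. By (14) and (10), this event has frequency at most $C\rho(s+2^{-j})$.

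For $j\le r$ we use Lemma 4 instead, which bounds the total frequency by $O_r(p)$. Thus, for every set $A$ of integers in $[1,1/\varepsilon-1]$,
$$\mathsf Q(\nu_i\ge x,\ L_{i-1}\in A)\le C\big(\varepsilon^x|A|+2^{-r}\big)+C_r/\ell.\tag{19}$$
Choose $A$ to be the integers in $[1,\varepsilon^{-x'}]$, where $0\le x'<x\le1$. Let $\varepsilon\to0$, and then $r\to\infty$. We obtain
$$\mathsf Q(\nu_i\ge x,\ L_{i-1}\le\varepsilon^{-x'})\to0 .$$
Together with (17) and (18), applied on a fine finite grid of values of $x$, this proves that $\ln L_{i-1}/\ell-\nu_i\to0$ in $\mathsf Q$-probability.

**Step 4: the following domain has the same level.** By (18), $\ln L_i/\ell\le\nu_i+o(1)$ in probability. By Step 3 and shift invariance, both sides converge in law to the uniform distribution. After truncation at 2, their difference has mean tending to zero, and its positive part tends to zero. Hence the difference tends to zero in probability.

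We have shown that
$$\frac{\ln L_{i-1}}{\ell}-\nu_i\to0,\qquad \frac{\ln L_i}{\ell}-\nu_i\to0 .\tag{20}$$
So any fixed number of consecutive levels and scaled logarithms merge into one uniform variable.

**Step 5: the desynchronous lengths are independent.** Put $n=\lceil\log_2(1/\varepsilon)\rceil$. Let $\tilde D_k$ indicate that the midpoint of the $(k+n)$-cell containing $\theta$ lies in one of the five intervals of Lemma 4. Then $\tilde D_k$ depends only on that cell, and
$$\langle\tilde D_k\ne D_k\rangle\le C\big(\langle\chi_k\rangle+2^{-n}\big)=O(p).$$

Consider the stretch of time from the start of $L_{i-q}$ to the end of $\bar L_i$. Each instant belongs to at most $q+1$ such stretches. So, with $\mathsf Q$-probability $1-O_q(1/\ell)$, we have $\tilde D=D$ on the whole stretch. Also $\mathsf Q(L_{i-1}>n)\to1$, by (17) and (20).

When both conditions hold, the lengths $\bar L_{i-q+1},\dots,\bar L_{i-1}$ are those of the last $q-1$ runs of ones in $(\tilde D_j)_{j\le k-n}$. This sequence is determined by the $k$-cell, and so is $\nu_i$. By (16), $\bar L_i$ is asymptotically independent of
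$$(\bar L_{i-q+1},\dots,\bar L_{i-1},\nu_i)$$
and has limiting law $w_L/\beta$. By (20), we may replace $\nu_i$ in this vector by $\nu_{i-1}$. Induction on $q$ completes the proof of (b).

*Part (c).* For $0\le P\le1$, $n\ge1$ and $\tau>0$, we have
$$-P\ln P\le(1+\tau)P\ln n+n^{-1-\tau}.\tag{21}$$
For laws on the positive integers with bounded means, (21) makes the tails of the entropy series uniformly small. Entropy is therefore continuous under pointwise convergence of such laws. This justifies the passage $K\to\infty$ for both entropies.

The mean desynchronous length is $(1-\delta^s)/\rho$, which tends to $\alpha/\beta$. The same continuity gives the limit of $E^{\rm\bar SD}$.

By (b) and (15), the mean of $\ln L_i$ is $\ell/2+o(\ell)$. Summing (21) and letting $\tau\to0$ gives $\limsup E^{\rm SD}/\ell\le1/2$.

For the lower bound, fix $0<\tau<x<1$ and let
$$A=\{j\le1/\varepsilon-1:\ P^{\rm SD}[j]>\varepsilon^{x-\tau}\}.$$
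Then $|A|\le\varepsilon^{\tau-x}$, so (19) gives $\mathsf Q(\nu_i\ge x,\ L_{i-1}\in A)\to0$. Lengths above $1/\varepsilon-1$ have probability $O(1/\ell)$ by (15). Using (17), we obtain
$$\mathsf Q\big(-\ln P^{\rm SD}[L_{i-1}]\ge(x-\tau)\ell\big)\ge1-x-o(1).$$
The entropy is the mean of $-\ln P^{\rm SD}[L_{i-1}]$. Integrating this tail bound and letting $\tau\to0$ gives $\liminf E^{\rm SD}/\ell\ge1/2$. ∎

## 5. Conclusions

For fully chaotic logistic maps with unidirectional coupling, we have determined the limiting time structure of T-synchronization at the threshold. Desynchronous domains remain short. About $50.6\%$ of them have length one, the probability of length $L\ge2$ is about $0.989\cdot2^{-L}$, and their mean length tends to $\alpha/\beta\approx1.989$. Synchronous domains spread uniformly over the logarithmic scales between $1$ and $1/\varepsilon$. Their entropy diverges, while that of the desynchronous domains stays bounded.

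The two kinds of domains carry asymptotically independent information, which supports the conclusion of [3] that neither spectrum can replace the other. The corollary shows that both spectra and the transition graph together are still insufficient. The level of the synchronization error persists across a desynchronous domain but is not reflected in that domain's length, so the graph cannot record it. The distribution of the pairs $(L_i,L_{i+1})$ does detect it. With this dependence included, the theorem gives the limiting law of every finite block of domains, with synchronous lengths measured on the logarithmic scale.

The proof uses $\lambda=1$ in an essential way. It does not cover the value $\lambda=0.95$ simulated in [3], or couplings far from the threshold. The relative error bounds in part (a) are of order $1/\ln(1/\varepsilon)$, so the approach to the limit may be slow.
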